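# Sealed trees without weak compactness, and sealed trees with many branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayut and Müller proved that if there is no non-domestic premouse, then every weakly compact κ carries a sealed tree with exactly κ⁺ branches. We weaken the hypothesis to the failure of □(κ) at a countably closed regular κ ≥ ℵ₃, and we strengthen the sealing. We also show that their upper bound for the Perfect Subtree Property is optimal among forcing extensions with a closure point. Finally, we force strongly sealed trees with κ⁺⁺ or more branches, also at a weakly compact κ. This answers two of their three questions.

## 1. Introduction

Throughout, κ is regular and uncountable, and *branch* means cofinal branch. A tree is *normal* if every node splits, every node has extensions to all higher levels, and nodes at limit levels are determined by their predecessors. The *Perfect Subtree Property* PSP(κ) says that every κ-tree with at least κ⁺ branches contains a continuous copy of $2^{<\kappa}$. The forcing Add(κ,1) adds a branch to any tree containing such a copy. We call κ *countably closed* if $\rho^{\aleph_0}<\kappa$ for all ρ < κ.

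Call an outer model of ZFC *mild* if cf(κ) > ω holds in it. The ordinal κ may be singular or collapsed there. For first-order statements, read "outer model" as "set-generic extension".

Following [HM], a normal κ-tree is *strongly sealed* if it has no new branch in any mild set-generic extension. It is *sealed* if no branch is added by any forcing ℙ such that

1. ℙ×ℙ does not collapse κ,
2. ℙ×ℙ forces cf(κ) > ω, and
3. ℙ adds no new sets of reals.

### Previous results

The main theorem of Hayut and Müller [HM, Theorem 7] says that if κ is weakly compact and there is no non-domestic premouse (in the sense of [ANS]), then there is a sealed κ-tree with exactly κ⁺ branches. Hence PSP at a weakly compact cardinal implies the consistency of $\mathrm{AD}_{\mathbb R}+\mathrm{DC}$. Their upper bound is a cardinal κ that is <μ-supercompact for an inaccessible μ > κ. Their Question 3 asks for the exact strength.

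I know of no later improvement of these results. Stronger lower bounds follow from failures of square at consecutive cardinals [Tr]. They do not apply directly, because $\square_\kappa$ can be forced without adding subsets of κ, and this preserves both PSP(κ) and weak compactness.

Below a Woodin cardinal, [HM, Theorem 6] gives strongly sealed trees, always with at most κ⁺ branches. Question 1 of [HM] asks whether a strongly sealed κ-tree can have κ⁺⁺ branches, and the version for sealed trees is also left open. Question 2 asks whether a strongly sealed Kurepa tree can be obtained by forcing. Forcing is known to give weaker forms of sealing [GH, KRS].

### New results

**Theorem A.** Assume that there is no non-domestic premouse. Let κ ≥ ℵ₃ be regular and countably closed, and suppose that □(κ) fails. Then there is a normal κ-tree with exactly κ⁺ branches such that:

- **(i)** if ℙ×ℙ forces cf(κ) > ω, then ℙ adds no branch to it;
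- **(ii)** it has no new branch in any mild outer model in which $(\kappa^+)^V$ is still a cardinal.

Every weakly compact cardinal satisfies the hypotheses on κ, so Theorem A contains [HM, Theorem 7]. It also covers successor cardinals. Clause (i) removes conditions 1 and 3 from the definition of sealing. Clause (ii) makes no assumption about products.

The tree property at κ implies the failure of □(κ) [To], so we obtain the following.

**Corollary.** Let κ ≥ ℵ₃ be regular and countably closed. Suppose that κ has the tree property, or just that □(κ) fails. If PSP(κ) holds, or if no κ-tree has exactly κ⁺ branches, then there is a non-domestic premouse. In particular, this follows if $2^{\aleph_0}\le\aleph_2$ and there are neither ℵ₃-Aronszajn trees nor ℵ₃-Kurepa trees.

A forcing has a *closure point* at δ if it factors as $\mathbb P*\dot{\mathbb Q}$, where ℙ is atomless, |ℙ| ≤ δ, and $\dot{\mathbb Q}$ is forced to be ≤δ-strategically closed. The Laver preparation followed by a Lévy collapse is an example.

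**Theorem B.** Suppose that κ is weakly compact and PSP(κ) holds. Suppose also that $V$ is an extension of $W$ by a forcing with a closure point below κ. Then, in $W$, the cardinal $\mu=(\kappa^+)^V$ is inaccessible and κ is θ-supercompact for every θ < μ.

So for such models the lower bound rises from a non-domestic premouse to exactly the upper bound of [HM].

**Theorem C.** Suppose that $\kappa^{<\kappa}=\kappa$ and that λ > κ is a cardinal. Suppose that, for some $a\subseteq\kappa$, no ordinal in (κ,λ] is weakly compact in $L[a]$. Then a κ-closed, κ⁺-c.c. forcing adds a normal κ-tree with exactly λ branches, which has no further branch in any mild outer model of the extension. If Add(κ,1) forces that κ is weakly compact, then so does this forcing.

Theorem C answers Questions 1 and 2 of [HM] positively.

I do not raise the unconditional lower bound beyond a non-domestic premouse. Without the closure point assumption, Question 3 of [HM] remains open.

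The tree in Theorem A is a variant of those of Solovay [J] and Hayut–Müller. The new step is to compare branches directly, with no appeal to iterability in the outer model. The use of mutual genericity is modelled on absoluteness arguments for stacks of mice [JSSS, NS]. Theorem B combines a tree argument with a theorem of Apter and Hamkins. The forcing in Theorem C refines Stewart's forcing for a Kurepa tree (see [J]).

## 2. Two elementary lemmas

**Lemma 1.** Work in a mild outer model. If $S\subseteq\kappa$ is stationary and $f(\alpha)<\alpha$ for all $\alpha\in S$, then $f$ is bounded below κ on an unbounded subset of $S$.

*Proof.* Otherwise $g(\gamma)=\sup\{\alpha\in S: f(\alpha)\le\gamma\}$ is a monotone function from κ to κ. Since cf(κ) > ω, the ordinals closed under $g$ form a club. This club misses $S$. ∎

**Lemma 2.** Let $T$ be a κ-tree with at least κ branches. There is a normal κ-tree $T'$ with the same number of branches such that every mild outer model with a new branch of $T'$ has a new branch of $T$.

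*Proof.* View a branch of $T$ as a function $b$ with $b(\alpha)\in T_\alpha$. Let $T'$ consist of the pairs $(b\restriction\alpha,s)$, where α < κ, $b$ is a branch of $T$, and $s\in{}^\alpha2$ takes the value 1 finitely often. Order these pairs by coordinatewise extension. This is a normal κ-tree.

In a mild outer model, a branch of $T'$ is given by a branch of $T$ and a function in ${}^\kappa2$. That function takes the value 1 finitely often, since cf(κ) > ω. In $V$, every such pair gives a branch. Both assertions follow. ∎

## 3. Proof of Theorem A

### 3.1. An abstract construction

Fix a finite language containing ∈ and a distinguished constant. A *pointed structure* is a transitive structure $M$ for this language such that:

- the constant is interpreted as an ordinal $\alpha_M$;
- some surjection $h^M:\alpha_M\to M$ is definable over $M$ without parameters.

We regard structures as finite tuples, so one structure can be an element of another.

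Let $C_M$ be the set of $\beta<\alpha_M$ for which there is $X\prec M$ with $X\cap\alpha_M=\beta$. Such an $X$ must equal $h^M[\beta]$, so it is unique. Its transitive collapse $M_\beta$ is a pointed structure with constant β. The set $C_M$ is closed in $\alpha_M$, and it is unbounded if $\alpha_M=\kappa$. Uniqueness gives the following.

> **(∗)** Suppose that $Q$ is transitive and $\sigma:Q\to M$ is elementary, with $\alpha_Q<\alpha_M$ and $\sigma\restriction\alpha_Q=\mathrm{id}$. Then $\alpha_Q\in C_M$ and $Q=M_{\alpha_Q}$.

Define a function $t_M$ on $\alpha_M$ by $t_M(\beta)=M_\beta$ if $\beta\in C_M$, and $t_M(\beta)=0$ otherwise. Uniqueness also gives
$$t_M\restriction\alpha=t_{M_\alpha}\qquad\text{for }\alpha\in C_M. \tag{1}$$

**Proposition 3.** Let $\mathcal G$ be a set of κ⁺ pointed structures, each with constant κ. For α < κ put
$$\mathcal G_\alpha=\{M_\alpha: M\in\mathcal G,\ \alpha\in C_M\}.$$
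Suppose that each $\mathcal G_\alpha$ has size less than κ, and that of any two distinct members of $\mathcal G_\alpha$, one is an element of the other. Then there is a normal κ-tree with exactly κ⁺ branches satisfying (i) and (ii) of Theorem A.

*Proof.* Let $T=\{t_M\restriction\gamma:M\in\mathcal G,\ \gamma<\kappa\}$, ordered by extension. By Lemma 2, we need not arrange normality.

A node $t_M\restriction\gamma$ is either identically 0 or, by (1), determined by γ and $M_\alpha$, where $\alpha=\sup(C_M\cap\gamma)\le\gamma$. Thus $T$ is a κ-tree.

We identify branches with functions on κ. Each $M\in\mathcal G$ is the direct limit of the $M_\alpha$, along maps determined by those structures. So $M\mapsto t_M$ is injective, and $T$ has at least κ⁺ branches.

Now work in a mild outer model. For a branch $b$, the set $C_b=\{\alpha:b(\alpha)\ne0\}$ is closed in κ. Call $b$ *trivial* if $C_b$ is bounded. A trivial branch is a node followed by zeros. So the trivial branches lie in $V$, and there are at most κ of them.

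Suppose that $b$ is nontrivial. By (1), $b\restriction\alpha=t_{b(\alpha)}$ for $\alpha\in C_b$. For β ≤ α in $C_b$, let
$$\pi^b_{\beta\alpha}:b(\beta)\to b(\alpha)$$
be the uncollapse map, or the identity if β = α. It fixes all ordinals below β and sends β to α. These maps commute. If α is a limit point of $C_b$, then $b(\alpha)$ is the union of the ranges of the maps $\pi^b_{\beta\alpha}$ with β < α.

For nontrivial branches $b,c$, write $b\sqsubset c$ if there is $\beta\in C_b\cap C_c$ such that $b(\beta)\in c(\beta)$ and
$$b(\gamma)=\pi^c_{\beta\gamma}(b(\beta))\qquad\text{for all }\gamma\in C_c\setminus\beta.$$
In that case, (1) shows that $b$ can be computed from $c$ and the pair $(\beta,b(\beta))$. These pairs range over a set of size κ in $V$. Therefore:

> **(∗∗)** A nontrivial branch $c$ has at most |κ| many ⊏-predecessors. They all belong to every outer model that contains $c$.

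**Claim.** If $b\neq c$ are nontrivial branches, then $b\sqsubset c$ or $c\sqsubset b$.

*Proof of the claim.* By (1), $b(\alpha)\ne c(\alpha)$ for all large $\alpha\in C_b\cap C_c$. Both structures belong to $\mathcal G_\alpha$. By symmetry, we may assume that the set $S$ of limit points α of $C_b\cap C_c$ with $b(\alpha)\in c(\alpha)$ is stationary.

For $\alpha\in S$, there is $\beta\in C_c\cap\alpha$ with $b(\alpha)\in\operatorname{ran}\pi^c_{\beta\alpha}$. These ranges increase with β. By Lemma 1, a single $\beta\in C_c$ works for all α in an unbounded set $S'\subseteq S\setminus(\beta+1)$.

Fix $\alpha\in S'$, and let $Q$ satisfy $\pi^c_{\beta\alpha}(Q)=b(\alpha)$. For $\gamma\in C_c\cap[\beta,\alpha)$, put $Q_\gamma=\pi^c_{\beta\gamma}(Q)$. Then $Q_\gamma$ is a transitive structure with constant γ. The restriction of $\pi^c_{\gamma\alpha}$ to $Q_\gamma$ is an elementary map into $b(\alpha)$ that is the identity on γ. By (∗),
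$$Q_\gamma=b(\alpha)_\gamma=b(\gamma).$$
In particular $Q=b(\beta)$. Since α can be taken arbitrarily large, $b\sqsubset c$. This proves the claim.

*The number of branches.* Work in $V$, and let $B$ be a set of κ⁺ nontrivial branches. Suppose that there are more than κ⁺ branches. By (∗∗), some nontrivial $c\notin B$ precedes no member of $B$. By the claim, every member of $B$ precedes $c$. This contradicts (∗∗).

*Clause (ii).* Let $c$ be a new branch in a mild outer model. It is nontrivial, and by (∗∗) it precedes no branch from $V$. So all nontrivial branches from $V$ precede $c$. By (∗∗), $(\kappa^+)^V$ has cardinality at most |κ| in the outer model.

*Clause (i).* Suppose that $p$ forces $\dot b$ to be a new branch. Let $G_0\times G_1$ be generic for ℙ×ℙ below $(p,p)$. In the mild model $V[G_0\times G_1]$, the nontrivial branches $\dot b^{G_0}$ and $\dot b^{G_1}$ are equal or ⊏-comparable. By (∗∗), one of them lies in $V[G_0]\cap V[G_1]=V$. This is a contradiction. ∎

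### 3.2. The stack

Assume that there is no non-domestic premouse, and let κ ≥ ℵ₃ be regular and countably closed. These assumptions persist in $V^{\mathrm{Col}(\kappa,\kappa)}$, where also $2^{<\kappa}=\kappa$. There the certified $K^c$ exists, with Jensen indexing [ANS, JSSS].

Let $\mathcal S$ be the stack over $K^c\|\kappa$ computed in that extension. It is the union of the sound, countably iterable premice that extend $K^c\|\kappa$ and have $\rho_\omega=\kappa$. By homogeneity, $\mathcal S\in V$. Let η be its height. We use the following published facts.

- **(S1)** $\mathcal S$ is a premouse with largest cardinal κ. Its proper initial segments are sound and countably iterable, and cofinally many of them have $\rho_\omega=\kappa$ [JSSS, §3].
- **(S2)** $\operatorname{cf}(\eta)\ge\kappa$ in the extension, and hence in $V$ [JSSS, Theorem 3.4].
- **(S3)** If $\operatorname{cf}^V(\eta)=\kappa$, then □(κ) holds in $V$. This is the threading step in the proof of [JSSS, Theorem 0.1], which builds on [S, SZ]. A thread through the canonical square sequence of $\mathcal S$ would yield a member of the stack that collapses η.
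- **(S4)** $K^c$ satisfies $\square_\nu$ for each of its infinite cardinals ν [SZ].
- **(S5)** Let $M$ be a sound, countably iterable premouse. Let $\pi:\bar M\to M$ be fully elementary, with $\bar M$ transitive, critical point α, and $\pi(\alpha)=\rho_\omega(M)$. If α is a limit cardinal of $M$, then $\bar M$ is a proper initial segment of $M$. This is a case of the Condensation Lemma [JSSS, §1].

*Proof of Theorem A.* By (S1), η ≤ κ⁺. Since □(κ) fails, (S2) and (S3) give η = κ⁺.

Next, κ is a limit cardinal of $\mathcal S$. Otherwise κ is the successor of some ν in $K^c$. Then (S4) gives a coherent sequence on κ whose members have order type at most ν. Such a sequence has no thread, so □(κ) would hold.

Let $\mathcal G$ consist of the proper initial segments $M$ of $\mathcal S$ with $\kappa\in M$ and $\rho_\omega(M)=\kappa$, each expanded by a constant for κ. By (S1), $|\mathcal G|=\kappa^+$. By soundness, some surjection from κ onto $M$ is definable over $M$ from a parameter. The least suitable parameter in the canonical well-order of $M$ is definable, so $M$ is pointed.

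Let $M\in\mathcal G$ and $\alpha\in C_M$. For ξ < α, the least $M$-cardinal above ξ is below κ and definable from ξ. It is therefore below α. So α is a limit cardinal of $M$.

By (S5), $M_\alpha$ is a proper initial segment of $\mathcal S$, expanded by a constant for α. It has size α in $\mathcal S$, so its height is below $(\alpha^+)^{\mathcal S}<\kappa$. Hence $|\mathcal G_\alpha|<\kappa$, and of any two distinct members of $\mathcal G_\alpha$, one is an element of the other. Proposition 3 applies. ∎

## 4. Proof of Theorem B

We use two known results about an extension $W[G]$ by a forcing with a closure point at δ.

- **(H1)** If $x\in W[G]$ is a subset of $W$, and $x\cap z\in W$ for every $z\in W$ with $|z|^W\le\delta$, then $x\in W$ [AH, Approximation Lemma; H].
- **(H2)** If κ > δ is weakly compact in $W[G]$, and $(2^{\theta^{<\kappa}})^W$ has cardinality κ there, then κ is θ-supercompact in $W$ [AH, Theorem 3].

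*Proof of Theorem B.* Let δ < κ be the closure point. Fix λ with κ ≤ λ < μ, and a bijection $f:\kappa\to\lambda$ in $V$. Put
$$T_\lambda=\{(\chi\circ f)\restriction\alpha:\chi\in({}^\lambda2)^W,\ \alpha<\kappa\}.$$
Since κ is inaccessible, this is a κ-tree. Distinct functions $\chi\in({}^\lambda2)^W$ give distinct branches $\chi\circ f$.

Let $H$ be Add(κ,1)-generic over $V$. Then $V[H]$ is also an extension of $W$ with a closure point at δ. Let $b\in V[H]$ be a branch of $T_\lambda$, and put $\chi=b\circ f^{-1}$.

Suppose that $z\in W$ is a subset of λ of size at most δ. Then $z\subseteq f[\alpha]$ for some α < κ. As $b\restriction\alpha\in T_\lambda$, the function χ agrees on $z$ with a function from $W$. Thus $\chi\restriction z\in W$. By (H1), $\chi\in W$, and so $b\in V$.

Thus Add(κ,1) adds no branch to $T_\lambda$, and $T_\lambda$ has no perfect subtree. By PSP(κ), it has at most κ branches. Hence $(2^\lambda)^W<\mu$.

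This holds for every λ in [κ,μ), and μ is regular. So μ is inaccessible in $W$. In particular $(2^{\theta^{<\kappa}})^W<\mu$ whenever κ ≤ θ < μ. Now (H2) finishes the proof. ∎

Conversely, suppose that κ is <μ-supercompact and μ is inaccessible. The Laver preparation followed by Col(κ,<μ) forces that κ is weakly compact and that PSP(κ) holds [HM, §2]. This forcing has a closure point below κ. So the hypotheses of Theorem B are equiconsistent with the existence of such a pair κ < μ.

## 5. Proof of Theorem C

We force a tree whose levels carry small pieces of a fixed structure on λ. In any mild outer model, the branches then form a well-founded extension of that structure. We choose the structure so that it has no proper extension of this kind.

### 5.1. A colouring with no proper extension

Fix a set $K$ of colours. A *coloured set* is a pair $(B,d)$ with $d:B^{<\omega}\to K$. An *embedding* is an injection that preserves the colours of all finite tuples.

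Let $\theta=(\lambda^+)^{L[a]}$, and let $\mathfrak A$ be $(L_\theta[a],\in)$ with constants for $a$, κ and λ. This structure has a definable well-order. By a *term* we mean a function definable in $\mathfrak A$ without parameters.

For $\vec\xi\in\lambda^{<\omega}$, let the colour $c(\vec\xi)$ record:

- the complete type of $\vec\xi$ in $\mathfrak A$;
- the value $\tau(\vec\xi)$, for each term τ for which this value is an ordinal below κ.

The set $K$ of these colours has size at most $\kappa^{\aleph_0}=\kappa$.

**Lemma 4.** In any outer model, let $(B,d)$ be a coloured set each of whose countable subsets embeds into $(\lambda,c)$. Then every embedding $\xi\mapsto b_\xi$ of $(\lambda,c)$ into $(B,d)$ is onto.

*Proof.* Finite subsets of $B$ embed into $(\lambda,c)$, so the types recorded by $d$ are coherent. They determine a model $N\equiv\mathfrak A$ that contains $B$ and consists of the values $\tau(\vec b)$ for $\vec b\in B^{<\omega}$.

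If $e$ embeds a countable $B_0\subseteq B$ into $(\lambda,c)$, then $\tau(\vec b)\mapsto\tau(e(\vec b))$ embeds the hull of $B_0$ in $N$ elementarily into $\mathfrak A$. So $N$ is well-founded, and we take it to be transitive. The members of $B$ are now distinct ordinals below $\lambda^N$.

Let $\mathfrak A_0$ be the Skolem hull in $\mathfrak A$ of the ordinals below λ. It is transitive, because every set in $\mathfrak A$ has size at most λ there. Define an elementary map $j:\mathfrak A_0\to N$ by
$$j(\tau(\xi_1,\dots,\xi_n))=\tau(b_{\xi_1},\dots,b_{\xi_n}).$$

We first show that $j$ fixes every ordinal ≤ κ. Let $x=\tau(\vec b)<\kappa^N$. Then $d(\vec b)$ records a value ζ < κ for τ. Let $e$ embed the entries of $\vec b$, together with $b_\zeta$, into $(\lambda,c)$. Then $\tau(e(\vec b))=\zeta$. Also $e(b_\zeta)=\zeta$, because the colour of $\langle\zeta\rangle$ records ζ as the value of the identity term. Hence $x=b_\zeta=j(\zeta)$.

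Thus $j$ maps κ onto $\kappa^N$, and so fixes every ordinal ≤ κ. It follows that $j(a)=a$ and $N\subseteq L[a]$.

Suppose that $j$ has a critical point ν ∈ (κ,λ]. We show that ν is weakly compact in $L[a]$. We use that $\nu\in\mathfrak A_0\prec\mathfrak A$ and that $L_\theta[a]=H(\theta)^{L[a]}$.

- *ν is regular in $L[a]$.* Otherwise $\mathfrak A_0$ contains a cofinal map from a smaller ordinal into ν. This map is fixed by $j$, so $j(\nu)=\nu$.
- *ν is a limit cardinal in $L[a]$.* If $\nu=(\rho^+)^{L[a]}$, then $j(\nu)=(\rho^+)^N>\nu$. So $N\subseteq L[a]$ contains a surjection from ρ onto ν, which is impossible. Since GCH holds in $L[a]$ from κ on, ν is inaccessible there.
- *ν has the tree property in $L[a]$.* Otherwise $\mathfrak A_0$ contains a subtree $U\subseteq{}^{<\nu}2$ of height ν with no branch in $L[a]$. The map $j$ fixes every level of $U$. So a node of $j(U)$ at level ν is a branch of $U$, and it lies in $L[a]$.

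This contradicts the choice of $a$. So $j$ fixes every ordinal ≤ λ. Every member of $B$ is therefore an ordinal ξ < λ, and $\xi=j(\xi)=b_\xi$. ∎

### 5.2. The forcing

For a node $x$ of a tree, write $x\restriction\alpha$ for its predecessor at level α. A condition $p\in\mathbb P$ consists of the following data.

1. A tree $t$ of height δ+1 < κ. Its α-th level $t_\alpha$ is a subset of $\{\alpha\}\times\kappa$ of size less than κ.
2. Colourings $d_\alpha$ for α ≤ δ, such that each $(t_\alpha,d_\alpha)$ embeds into $(\lambda,c)$.
3. A set $X$ with $0\in X\subseteq\lambda$, and an embedding $e:(X,c)\to(t_\delta,d_\delta)$.

We require *continuity*: for every limit β ≤ δ and every $\vec x\in t_\beta^{<\omega}$,
$$d_\alpha(\vec x\restriction\alpha)=d_\beta(\vec x)\quad\text{for all sufficiently large }\alpha<\beta.$$

Put $q\le p$ if:

- the coloured tree of $q$ end-extends that of $p$, and $X^q\supseteq X^p$;
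- for each $\alpha\in[\delta^p,\delta^q]$, the map $\xi\mapsto e^q(\xi)\restriction\alpha$ embeds $(X^p,c)$ into level α;
- for $\alpha=\delta^p$, this map equals $e^p$.

*One-step extensions.* Let $X\supseteq X^p$ be a subset of λ of size less than κ. Let $u$ be any function from $X$ to the top level of $p$ that extends $e^p$. Add a copy of $(X,c)$ as a new level, placing the copy of ξ above $u(\xi)$, and let $e$ be the copying map. This gives a condition below $p$. In particular:

> **(†)** If $p$ and $q$ have the same coloured tree and $e^p\cup e^q$ is a function, then $p$ and $q$ are compatible.

**Lemma 5.** ℙ is κ-closed and κ⁺-c.c.

*Proof.* Let $\langle p_i:i<\rho\rangle$ be decreasing, where ρ < κ is a limit ordinal. Put $X=\bigcup_iX^{p_i}$. If the heights are eventually constant, take the union of the embeddings on a tail.

Otherwise, take the union of the coloured trees and add a copy of $(X,c)$ on top. Place the copy of ξ above the nodes $e^{p_i}(\xi)$, and let $e$ be the copying map. Any finite tuple from $X$ lies in some $X^{p_i}$. By the definition of the order, the predecessors of its copy have the correct colour from level $\delta^{p_i}$ on. So continuity holds, and we have a lower bound.

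Since $\kappa^{<\kappa}=\kappa$, there are only κ coloured trees. The Δ-system lemma and (†) give the chain condition. ∎

Let $G$ be ℙ-generic. By one-step extensions and closure, $G$ gives a κ-tree $T$ with colourings $d_\alpha$ of its levels. It also gives distinct branches $b_\xi$ for ξ < λ, where $b_\xi$ passes through the nodes $e^p(\xi)$ for $p\in G$. For all $\xi_1,\dots,\xi_n<\lambda$,
$$d_\alpha(b_{\xi_1}(\alpha),\dots,b_{\xi_n}(\alpha))=c(\xi_1,\dots,\xi_n)\quad\text{for all large }\alpha. \tag{2}$$

**Lemma 6.** In every mild outer model of $V[G]$, the branches of $T$ are exactly the $b_\xi$.

*Proof.* Let $B$ be the set of branches in that model, and let $\vec b\in B^{<\omega}$. By continuity, for each limit β < κ, the function $\alpha\mapsto d_\alpha(\vec b(\alpha))$ is constant on an interval $[\gamma_\beta,\beta]$ with $\gamma_\beta<\beta$. By Lemma 1, it is constant on a final segment of κ. Let $d(\vec b)$ be its eventual value.

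By (2), $\xi\mapsto b_\xi$ embeds $(\lambda,c)$ into $(B,d)$.

Let $B_0\subseteq B$ be countable. Since cf(κ) > ω, there is a level α at which the members of $B_0$ are distinct and all their finite tuples have reached their eventual colours. So $(B_0,d)$ embeds into $(T_\alpha,d_\alpha)$, and hence into $(\lambda,c)$. Lemma 4 now applies. ∎

Lemmas 5 and 6, with Lemma 2 applied in $V[G]$, prove the first assertion of Theorem C.

### 5.3. Weak compactness

Suppose that Add(κ,1) forces κ to be weakly compact. Then κ is inaccessible in $V$, and so in $V[G]$. It suffices to show that every subset of κ in $V[G]$ lies in an intermediate Add(κ,1)-extension of $V$. Every κ-tree of $V[G]$ then has a branch.

By the chain condition, a subset of κ has a name involving at most κ conditions. For a large regular χ, choose $Z\prec H(\chi)$ of size κ and closed under sequences of length less than κ. Arrange that $Z$ contains $c$, all these conditions, and all elements of $\kappa\cup K$. Put
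$$Y=Z\cap\lambda,\qquad \mathbb P_Y=\{p\in\mathbb P:X^p\subseteq Y\}.$$
The name is a $\mathbb P_Y$-name. The poset $\mathbb P_Y$ is atomless, κ-closed and of size κ, so it is forcing equivalent to Add(κ,1). It remains to show that it is a complete suborder of ℙ.

If two conditions of $\mathbb P_Y$ have a common extension in ℙ, then restricting its embedding to $Y$ gives a common extension in $\mathbb P_Y$.

Now let $p\in\mathbb P$. By the closure of $Z$, the isomorphism type of $(X^p,c)$ over $X^p\cap Y$ is coded in $Z$. By elementarity, there is an embedding $h:(X^p,c)\to(Y,c)$ that is the identity on $X^p\cap Y$. Let $p'\in\mathbb P_Y$ have the coloured tree of $p$ and the embedding $e^p\circ h^{-1}$.

Suppose that $q\le p'$ in $\mathbb P_Y$. Let $q'$ have the coloured tree of $q$ and the embedding $e^q\circ h$, with domain $X^p$. Then $q'\le p$. The embeddings of $q$ and $q'$ agree on $X^q\cap X^p$, since $h$ is the identity there. By (†), $q$ is compatible with $q'$, and hence with $p$.

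So $p'$ is a reduction of $p$, and $\mathbb P_Y$ is a complete suborder. This completes the proof of Theorem C. ∎

### 5.4. The questions of Hayut and Müller

Take $V=L$, $a=\emptyset$ and λ = κ⁺⁺. For every regular uncountable κ, Theorem C gives a cofinality-preserving extension with a strongly sealed κ-tree that has exactly κ⁺⁺ branches. This answers Question 1 of [HM], its variant for sealed trees, and Question 2.

Suppose that κ is weakly compact in $L$. First force with the reverse Easton iteration of Add(α,1) over the inaccessible α < κ. This preserves cofinalities, and afterwards Add(κ,1) forces κ to be weakly compact [K, §3]. Theorem C then gives a weakly compact κ with a strongly sealed κ-tree that has exactly κ⁺⁺ branches. That statement is therefore equiconsistent with one weakly compact cardinal.
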